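\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Capa}{\operatorname{cap}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Prescribed exponents and optimal decay]
{Uniformly discrete translates in $L^p(\R)$:\\ prescribed exponents and optimal decay}
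\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every interval $J$ with $(2,\infty)\subset J\subset(1,\infty)$ we construct a sequence $\lam_n=n+o(1)$ and a function $f$ whose translates $\{f(x-\lam_n)\}$, $n>N$, span $L^p(\R)$ for all $N$ and all $p\in J$, while for $p\notin J$ no function has this property. Thus the class of generating sets grows strictly with $p\in[1,2]$. For $J=(1,\infty)$, where Lev obtained a Schwartz function $f$, we find the exact limits on the decay of $f$ and on the sparseness of the translates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A set $\Lam\subset\R$ is \emph{$p$-generating}, $1\le p<\infty$, if for some $g\in L^p(\R)$ the translates $\{g(x-\lam)\}$, $\lam\in\Lam$, are complete in $L^p(\R)$. Convolving $g$ with a Gaussian shows that the property passes from $p$ to every larger exponent.

Let $\Lam$ be infinite and \emph{uniformly discrete}, meaning that the distances between its points are bounded away from zero. Then $\Lam$ is never $1$-generating \cite{BOU06}, and it is $p$-generating for all $p>2$ \cite{AO96}, \cite{FOSZ14}. In the remaining range the answer depends on $\Lam$. The integers are not $2$-generating, but Olevskii \cite{Ole97} showed that every sequence
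\begin{equation}\label{eq:almost}
\lam_n=n+\alpha_n,\qquad 0\ne\alpha_n\to0,
\end{equation}
is. For exponentially small $\alpha_n$, Olevskii and Ulanovskii obtained a Schwartz generator, first for $p=2$ \cite{OU04} and then for all $p>1$ \cite{OU18}.

Lev \cite{Lev25} constructed a sequence $\lam_n=n+o(1)$, $n\ge1$, and a Schwartz function $f$ such that each of the systems
\begin{equation}\label{eq:tail}
\{f(x-\lam_n)\},\quad n>N,
\end{equation}
spans $L^p(\R)$ for all $p>1$. Lev and Tselishchev \cite{LT25} made this $f$ nonnegative. They also proved, with generators that in general decay slowly, that every sequence \eqref{eq:almost} is $p$-generating for all $p>1$, and that so are some almost lacunary sequences. For Schauder frames and bases of translates see \cite{LT26}, \cite{FLT26}.

These results make no distinction between the exponents in $(1,2]$. To our knowledge, no set was known to be generating for one of them and not for another.

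\subsection{}
We show that the range $p>1$ in Lev's theorem can be replaced by any prescribed range that the facts above do not exclude.

\begin{thm}\label{thm:range}
Let $J$ be an interval, $(2,\infty)\subset J\subset(1,\infty)$. There exist a uniformly discrete sequence $\{\lam_n\}_{n=1}^\infty$ with $\lam_n=n+o(1)$, and a function $f\in\bigcap_{p\in J}L^p(\R)$, such that
\begin{enumerate}
\item[(i)] for every $p\in J$ and every $N$, the system \eqref{eq:tail} is complete in $L^p(\R)$;
\item[(ii)] if $p\ge1$ and $p\notin J$, then $\{\lam_n\}$ is not $p$-generating.
\end{enumerate}
\end{thm}

This identifies all the possible sets of exponents for which a uniformly discrete sequence is generating. Every critical exponent $p_0\in(1,2]$ occurs, and may be included or excluded at will. For instance, some sequence is $2$-generating but is not $p$-generating for any $p<2$.

For $J=(1,\infty)$ the function $f$ can be taken in the Schwartz class. Our second result says how fast it can decay, and how few translates are needed.

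\begin{thm}\label{thm:decay}
Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing with $\omega(e^s)$ convex, and let $0<a_1\le a_2\le\cdots$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\int_1^\infty\omega(x)x^{-2}\,dx<\infty$ and $\sum n/a_n^2=\infty$.
\item[(b)] There exist integers $0<k_1<k_2<\cdots$, numbers $\lam_n\in[k_n,k_n+\frac12)$ with $\lam_n=k_n+o(1)$ and $\lam_n\ge a_n$, and a Schwartz function $f$ with $0\le f(x)\le e^{-\omega(|x|)}$, such that \eqref{eq:tail} is complete in $L^p(\R)$ for every $N$ and every $p>1$.
\item[(c)] There exist an increasing uniformly discrete sequence $\lam_n\ge a_n$ and a Schwartz function $f$ with $|f(x)|\le e^{-\omega(|x|)}$, such that $\{f(x-\lam_n)\}$ is complete in $L^p(\R)$ for some $p>1$.
\end{enumerate}
\end{thm}

Thus one can have both $\lam_n\ge n\sqrt{\log n}$ and $f(x)=O(\exp(-|x|/\log^{2}|x|))$. Growth like $n\log^{c}n$, $c>\frac12$, is impossible, and so is decay like $\exp(-|x|/\log|x|)$. Adding the missing positive integers to the sequence in (b) gives back \cite[Theorem 1.1]{Lev25}, with the stronger decay.

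We do not know whether $f$ in Theorem \ref{thm:range} can be a Schwartz function when $J\ne(1,\infty)$. Nor do we obtain a description of the $p$-generating sets for a fixed $p\in(1,2]$.

\subsection{}
The main work is the proof of part (ii) of Theorem \ref{thm:range}. We introduce a capacity which obstructs completeness, and construct blocks of frequencies which leave it almost unchanged when $p$ is below a given threshold, but provide approximation when $p$ is above it. The lower estimate uses an auxiliary function in the spirit of Burkholder's method \cite{Bur84}, and an elementary profile decomposition (compare \cite{Ger98}).

The approximation step adapts a known device, in which an exponential is multiplied by a rapidly oscillating polynomial; see \cite{KO01} and especially \cite[Section 5]{LT25}. The use of Baire's theorem follows \cite{AAG08}, \cite{Lev25}. Theorem \ref{thm:decay} is obtained by combining the scheme of \cite{Lan64}, \cite{Lev25}, \cite{LT25} with classical theorems on density and quasianalyticity.

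\section{Preliminaries}

We write $e(t)=e^{2\pi it}$, $I=[0,1]$ and $\T=\R/\Z$. A \emph{trigonometric polynomial} is a finite sum $P(t)=\sum c_\lam e(\lam t)$ with real frequencies, and $\spec P$ is the set of its frequencies.

Let $A^p$ be the space of temperate distributions $u$ on $\R$ with $\|u\|_{A^p}:=\|\ft u\|_{L^p}<\infty$. Completeness of $\{\ft u(x-\lam)\}$ in $L^p(\R)$ is the same as completeness of $\{u(t)e(\lam t)\}$ in $A^p$. For $p\le2$, the Hausdorff--Young inequality gives $\|u\|_{L^q}\le\|u\|_{A^p}$, where $q=p/(p-1)$. For a function $G$ on $\T$ we put $\|G\|_{A^p(\T)}=\|\ft G\|_{\ell^p}$.

If $u$ is smooth and supported in a bounded interval $\Omega$, then $|\ft u(x)|\le C_\Omega\|u\|_{C^2}/(1+x^2)$. Hence for $G\in A^1(\T)$,
\begin{equation}\label{eq:mult}
\|uG\|_{A^s}\le C_\Omega\|u\|_{C^2}\|G\|_{A^s(\T)},\qquad 1\le s\le\infty.
\end{equation}

If $E\subset\R$ has no finite accumulation point, then
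\begin{equation}\label{eq:dense}
C_c^\infty(\R\setminus E)\ \text{ is dense in } A^p,\qquad 1<p<\infty.
\end{equation}
Indeed, an annihilating functional is an element of $A^q$ supported on $E$. Localized near a point of $E$, its Fourier transform is an exponential times a polynomial and lies in $L^q$, so it vanishes (see \cite[Section 5]{Lev25}).

We will use \emph{Young measures} \cite{Bal89}. Any sequence of measurable maps $Z_i$ from $I$ to a compact metric space has a subsequence for which there is a measurable family of probability measures $\mu_t$ with
\[
\int_I F(t,Z_i(t))\,dt\to\int_I\int F(t,\zeta)\,d\mu_t(\zeta)\,dt
\]
for every bounded $F$ that is measurable in $t$ and continuous in $\zeta$. We regard complex functions as maps into the sphere $\C\cup\{\infty\}$.

\section{Admissible weights}\label{sec:weights}

In this section and the next we fix $1<p<2$, and put $q=p/(p-1)$, $r=1/(2-p)$.

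\subsection{}
We begin with the capacity that will be used to rule out completeness.

\begin{definition}
A bounded measurable function $W\ge0$ on $I$ is \emph{admissible} if $\int_I|u|^pW\le\|u\|_{A^p}^p$ for all $u\in A^p$. For a bounded measurable $\varphi\ge0$ we set
\[
\Capa(\varphi):=\sup\Big\{\int_I\varphi W:\ W\text{ admissible}\Big\}.
\]
\end{definition}

The weight $W=1$ is admissible. Testing with a function $u$ equal to $1$ on $I$ shows that the admissible weights have bounded integrals. Hence
\begin{equation}\label{eq:cap}
\int_I\varphi\le\Capa(\varphi)\le C\sup\varphi.
\end{equation}

\subsection{}
Our weights come from the following inequality, in which the error is of order $q>2$ in the perturbation $h$.

\begin{lem}\label{lem:ortho}
There are $c_0,C_0>0$, depending only on $p$, with the following property. Let $\{\chi_a\}$ be a finite orthonormal system of unimodular functions on a probability space, and let $h$ be real and bounded, $\|h\|_r\le c_0$. Then for all scalars $c_a$,
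\[
\E\Big[\Big|\sum c_a\chi_a\Big|^p(1+h)\Big]\le\big(1+|\E h|+C_0\|h\|_p^q\big)\sum|c_a|^p.
\]
\end{lem}

\begin{proof}
We may assume that $\sum|c_a|^p=1$, that $|c_1|$ is maximal, and, after division by $\chi_1$, that $\chi_1=1$. Write the sum as $u=c_1+R$, and let $s^p=1-|c_1|^p$, $\beta=1-p/2$. Interpolation between $\ell^1\to L^\infty$ and $\ell^2\to L^2$ gives $\|R\|_q\le s$. Also
\[
\E|u|^p\le\Big(\sum|c_a|^2\Big)^{p/2}\le|c_1|^{p\beta}=(1-s^p)^\beta\le1-\beta s^p.
\]
We have $\big||u|^p-|c_1|^p\big|\le2|R|+2|R|^p$, and $r$ is conjugate to $q/p$. So by H\"older's inequality
\[
\E[|u|^ph]\le|\E h|+2s\|h\|_p+2s^p\|h\|_r.
\]
Take $c_0=\beta/4$ and use $2s\|h\|_p\le\frac12\beta s^p+C_0\|h\|_p^q$.
\end{proof}

\begin{lem}\label{lem:product}
Let $h_1,\dots,h_M\ge-1$ be step functions on $\T$ with $\int h_n=0$ and $\|h_n\|_r<c_0$, and let $A>\prod(1+C_0\|h_n\|_p^q)$. Then the weight $A^{-1}\prod_{n=1}^M(1+h_n(\nu^nt))$ is admissible for all sufficiently large integers $\nu$.
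\end{lem}

\begin{proof}
Write $A=\prod A_n$ with $A_n>1+C_0\|h_n\|_p^q$, and put $w_n=(1+h_n)/A_n$, $w_0=1$. Apply Lemma \ref{lem:ortho} on a coset of $\nu^{-1}\Z$ in $\T$. Since the Riemann sums of a step function converge uniformly in the coset, for large $\nu$ we get
\begin{equation}\label{eq:coset}
\frac1\nu\sum_{j=0}^{\nu-1}\Big|\sum_{k=0}^{\nu-1}c_ke\big(k(t+\tfrac j\nu)\big)\Big|^pw_n(t+\tfrac j\nu)\le\sum_k|c_k|^p
\end{equation}
for all $t$, all scalars $c_k$ and $0\le n\le M$.

Call a weight $W$ on $\T$ good if $\int|U|^pW\le\|U\|_{A^p(\T)}^p$ for all trigonometric polynomials $U$ on $\T$. The weight $1$ is good. If $W$ is good, then so is $w_n(t)W(\nu t)$: writing $U(t)=\sum_{k=0}^{\nu-1}e(kt)U_k(\nu t)$ and using \eqref{eq:coset}, we have
\[
\int_\T|U(t)|^pw_n(t)W(\nu t)\,dt\le\sum_k\int_\T|U_k|^pW\le\|U\|^p_{A^p(\T)}.
\]
Hence $\prod_{n=0}^Mw_n(\nu^nt)$ is good.

Finally, a good weight $W$ is admissible. Indeed, if $g=\ft u$ has compact support then $|u(t)|^p\le\int_0^1|\sum_kg(x+k)e(kt)|^pdx$, and we integrate this against $W$. The general case follows by density.
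\end{proof}

\section{An obstruction to completeness}\label{sec:obstruction}

\subsection{}
Fix $0<\kappa<\frac12$ so small that $2\kappa\le c_0$ and $C_0(2\kappa)^q\le\kappa/2$. The next lemma depends on the strict inequality $p<2$.

\begin{lem}\label{lem:bellman}
There is a continuous function $\Phi:\C\cup\{\infty\}\to[0,1]$, which is a strictly increasing function of $|z|$ with $\Phi(0)=0$ and $\Phi(\infty)=1$, such that the following holds. If $z\in\C$, if $\zeta$ is a rotation invariant random point of $\C\cup\{\infty\}$, and if $Y=\Phi(z+\zeta)$, then
\begin{equation}\label{eq:bellman}
\Phi(z)\le\E Y+\tfrac\kappa2\,\E|Y-\E Y|^p.
\end{equation}
\end{lem}

\begin{proof}
Put $a=3-p$ and $\langle y\rangle=(1+y^2)^{1/2}$. Then $1<a<2$ and $ap\le a+1$. Let $v(y)$ be the constant multiple of $\int_{-\infty}^y\langle s\rangle^{-a}ds$ with $v(+\infty)=1$. We take $\Phi(z)=v(\eps\log|z|)$, with a small $\eps\in(0,1)$.

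Let $\theta,\theta'$ be independent and uniform on $\T$. It is enough to prove that for $z,w\in\C$,
\begin{equation}\label{eq:circle}
\Phi(z)-\E\,\Phi(z+we(\theta))\le\tfrac\kappa8\,\E\big|\Phi(z+we(\theta))-\Phi(z+we(\theta'))\big|^p.
\end{equation}
Indeed, the case $w=\infty$ is trivial, and \eqref{eq:bellman} follows by averaging over $w=|\zeta|$, since $\E|Y-Y'|^p\le4\E|Y-\E Y|^p$ whenever $Y'$ has the same law as $Y$.

Both expectations in \eqref{eq:circle} are symmetric in $z$ and $w$, and $\Phi$ is increasing, so we may assume that $0<|w|\le|z|$. Let $x=|w/z|$, $y=\eps\log|z|$ and $\xi(\theta)=\log|1+xe(\theta)|$. Then $\E\xi=0$ and $\E[\xi^2\langle\xi\rangle^3]\le Cx^2$. Since $|v''(y+s)|\le C\langle y\rangle^{-a-1}\langle s\rangle^3$, Taylor's formula bounds the left side of \eqref{eq:circle} by
\[
C\eps^2x^2\langle y\rangle^{-a-1}.
\]
On the other hand, if $\theta\in[0,\frac16]$ and $\theta'\in[\frac14,\frac13]$, then $\xi(\theta)$ and $\xi(\theta')$ lie in $[-1,1]$ and differ by at least $x/6$. So the right side is at least $c\,\eps^px^p\langle y\rangle^{-ap}$. The constants $C,c>0$ depend only on $p$. As $p<2$ and $ap\le a+1$, we obtain \eqref{eq:circle} if $\eps$ is small enough.
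\end{proof}

\subsection{}
We fix this function $\Phi=\Phi_p$, and for $S\subset\R\setminus\{0\}$ define
\[
b(S)=b_p(S):=\inf\{\Capa(\Phi(1+P)):\ \spec P\subset S\}.
\]
If $S$ is finite then $b(S)>0$. Indeed, $\int_I\Phi(1+P)$ is positive and continuous in $P$. It tends to $1$ when the coefficients of $P$ become unbounded, since after normalization a subsequence of the functions $1+P$ converges to a function which is nonzero a.e.

\begin{prop}\label{prop:obstruction}
If $b(S)>0$, then the set $\Z\cup S$ is not $p$-generating.
\end{prop}

\begin{proof}
Suppose that $\{u(t)e(\lam t)\}$, $\lam\in\Z\cup S$, is complete in $A^p$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,2]$, and let $\eps>0$. There is a trigonometric polynomial $R\ne0$ such that $\gamma=uR$ satisfies $\|\gamma-\chi\|_{A^p}<\eps$. Multiplication by $R$ is bounded on $A^p$ and has dense range by \eqref{eq:dense}. So there is $P$ with spectrum in $\Z\cup S$ and $\|\gamma P+t\chi\|_{A^p}<\eps$.

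Put $u_1=\gamma-\chi$ and $u_2=\gamma P+t\chi$. On $[0,2]$ we have $\gamma\cdot(P+t)=u_2+tu_1$. Thus $|P(t)+t|\le6\eta$ at the points where $|u_1|,|u_2|\le\eta\le\frac12$. The polynomial $P_1(t)=P(t+1)-P(t)$ has spectrum in $S$, and a.e.\ on $I$,
\[
\Phi(1+P_1(t))\le\Phi(12\eta)+\eta^{-p}\sum_{j=1,2}\big(|u_j(t)|^p+|u_j(t+1)|^p\big).
\]
Integrating against admissible weights gives $b(S)\le C\Phi(12\eta)+4(\eps/\eta)^p$. Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\subsection{}
We next show that a nearly rotation invariant summand cannot decrease the capacity much.

\begin{definition}
A trigonometric polynomial $Z$ is \emph{$\delta$-circular} if for each $s\in[0,1]$ there is $y\in[0,\delta]$ such that
\[
|Z(t+y)-e(s)Z(t)|\le\delta(1+|Z(t)|)
\]
for all $t\in I$ outside a set of measure at most $\delta$.
\end{definition}

If $Z$ is $\delta$-circular then so is $Z/R$ for $R\ge1$. If $Z_i$ is $\delta_i$-circular and $\delta_i\to0$, then any Young measure $\mu_t$ of the sequence is rotation invariant for a.e.\ $t$. This is because the spherical distance between $Z_i(t+y_i)$ and $e(s)Z_i(t)$ tends to zero in measure, while shifts by $y_i\to0$ do not change the Young measure.

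\begin{prop}\label{prop:circular}
Given a finite set $S\subset\R\setminus\{0\}$ and $\eps>0$, there is $\delta>0$ such that
\[
\Capa(\Phi(1+P+Z))\ge\min\{b(S),1\}-\eps
\]
whenever $\spec P\subset S$ and $Z$ is $\delta$-circular.
\end{prop}

\begin{proof}
Let $z_i=1+P_i$ with $\spec P_i\subset S$, and let $Z_i$ be $\delta_i$-circular, $\delta_i\to0$. It suffices to show that
\[
\limsup\Capa(\Phi(z_i+Z_i))\ge\min\{b(S),1\}.
\]
We pass to subsequences freely.

Suppose first that $R_i=\max_I|z_i|\to\infty$. Then $z_i/R_i$ converges uniformly to a trigonometric polynomial $z\ne0$. The Young measure of $Z_i/R_i$ is rotation invariant, so for a.e.\ $t$ it has no atom at the point $-z(t)\ne0$. Hence $|z_i+Z_i|\to\infty$ in measure, and \eqref{eq:cap} gives the claim.

Otherwise $z_i\to z=1+P$ uniformly, and by \eqref{eq:cap} we may replace $z_i$ with $z$. Let $W$ be any admissible weight. Let $\mu_t$ be the Young measure of $Z_i$, and let $\E_t$ denote integration with respect to $d\mu_t(\zeta)$. Put $\psi(x)=\operatorname{sgn}(x)|x|^{p-1}$ and
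\begin{gather*}
Y=\Phi(z(t)+\zeta),\qquad \Delta(t)=\E_t|Y-\E_tY|^p,\\
h=\kappa\big(\psi(Y-\E_tY)-\E_t\psi(Y-\E_tY)\big),\qquad
V(t,\zeta)=\frac{1+h}{1+C_0(2\kappa)^q\Delta(t)}.
\end{gather*}
Then
\begin{equation}\label{eq:h}
\E_th=0,\qquad|h|\le2\kappa,\qquad\E_t|h|^q\le(2\kappa)^q\Delta(t).
\end{equation}
Moreover $\E_t[Y(1+h)]=\E_tY+\kappa\Delta(t)$, and this quantity is at most $1$. By the choice of $\kappa$ and by \eqref{eq:bellman},
\[
\E_t[YV]\ge\E_tY+\kappa\Delta(t)-C_0(2\kappa)^q\Delta(t)\ge\Phi(z(t)).
\]
Thus the uniformly bounded weights $W_i(t)=W(t)V(t,Z_i(t))$ satisfy
\[
\lim\int_I\Phi(z+Z_i)W_i\ge\int_I\Phi(z)W.
\]
Since $W$ is arbitrary, it remains to prove that $W_i/(1+o(1))$ is admissible. In other words, we must show that $\limsup\int_I|u_i|^pW_i\le1$ whenever $\|u_i\|_{A^p}\le1$. We may assume that these integrals converge.

Fix $\eta>0$. There are at most $\eta^{-p}$ intervals $[j,j+1)$ on which the $L^p$ norm of $\ft u_i$ exceeds $\eta$. Write $u_i=u_i'+u_i''$, where $\ft{u_i'}$ is the restriction of $\ft u_i$ to these intervals. Majorizing the indicator of $I$ by a nonnegative integrable function with spectrum in $[-1,1]$, we get
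\begin{equation}\label{eq:remainder}
\int_I|u_i''|^2\le C\sum_j\Big(\int_j^{j+1}|\ft{u_i''}|\Big)^2\le C\eta^{2-p}.
\end{equation}

Along a subsequence the number of selected intervals is constant, and the distance between any two of them is either constant or tends to infinity. Their union is then a disjoint union of finitely many sets $\xi_{a,i}+E_a$, where the sets $E_a$ are fixed and bounded, and $|\xi_{a,i}-\xi_{a',i}|\to\infty$ for $a\ne a'$. We may assume that $\ft u_i(\xi_{a,i}+\cdot)\mathbf 1_{E_a}$ converges weakly in $L^p$, to $\ft U_a$ say. Then $\sum_a\|U_a\|_{A^p}^p\le1$, and
\[
u_i'(t)-\sum_aU_a(t)e(\xi_{a,i}t)\to0\quad\text{pointwise and boundedly on }I.
\]

Now take the joint Young measure of $Z_i$ and the functions $e(\xi_{a,i}t)$, with coordinates $\zeta$ and $\chi_a$. For a.e.\ $t$, the law of $\zeta$ is $\mu_t$, and the $\chi_a$ are unimodular and, by the Riemann--Lebesgue lemma, orthonormal. So Lemma \ref{lem:ortho} and \eqref{eq:h} give
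\[
\lim\int_I|u_i'|^pW_i=\int_IW(t)\,\E_t\Big[\Big|\sum_aU_a(t)\chi_a\Big|^pV\Big]dt
\le\sum_a\int_I|U_a|^pW\le1.
\]
Together with \eqref{eq:remainder} this yields $\lim(\int_I|u_i|^pW_i)^{1/p}\le1+C\eta^{1-p/2}$, where $C$ does not depend on $\eta$. Let $\eta\to0$.
\end{proof}

\section{Blocks with a prescribed critical exponent}\label{sec:blocks}

\subsection{}
Fix $1<\tau<2$. For a large integer $L$ put
\[
M=\lceil L\log L\rceil,\qquad m=\lceil L/\log^2L\rceil,\qquad K=\lceil L^{1/(\tau-1)}\rceil.
\]
Then, as $L\to\infty$,
\begin{equation}\label{eq:param}
\frac MK\to0,\qquad\frac{K^{p-1}}m\to0\quad(p<\tau),\qquad\frac M{K^{p-1}}\to0\quad(p>\tau).
\end{equation}
Given $\rho>0$ and positive integers $D<\nu$, we define the block
\[
B=\{L+n\rho+j\nu^n:\ 1\le n\le M,\ 1\le j\le D,\ K\nmid j\}.
\]
We say that a statement holds \emph{for remote blocks} if it holds when we choose successively $L$ large enough, $\rho$ small enough, $D$ large enough and $\nu$ large enough, each threshold depending on the previous choices. Finitely many such statements can be satisfied at once.

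A polynomial with spectrum in $B$ has the form
\begin{equation}\label{eq:Z}
Z(t)=\sum_{n=1}^Me((L+n\rho)t)\,Q_n(\nu^nt),
\end{equation}
where $\spec Q_n\subset\{1,\dots,D\}\setminus K\Z$. In particular, $Q_n$ has mean zero on every coset of $K^{-1}\Z$ in $\T$.

We need one elementary fact. Let $\mathcal A\subset\{0,\dots,M\}$ have $d$ elements. As $\rho\to0$, the successive divided differences of $\alpha\mapsto e(\alpha t)$ at the nodes $n\rho$, $n\in\mathcal A$, tend to $(2\pi it)^j/j!$, $0\le j<d$. So there is a linear bijection
\begin{equation}\label{eq:T}
T_\rho:\{\text{algebraic polynomials of degree}<d\}\to\operatorname{span}\{e(n\rho t):n\in\mathcal A\}
\end{equation}
which tends to the identity as $\rho\to0$, in the $C^2$ norm on each bounded interval.

\subsection{}
First we show that below the exponent $\tau$, a remote block has almost no effect.

\begin{prop}\label{prop:below}
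Let $1<p<\tau$, let $S\subset\R\setminus\{0\}$ be finite, and let $\eps>0$. Then for remote blocks,
\[
b_p(S\cup B)\ge\min\{b_p(S),\Phi_p(1)/25\}-\eps.
\]
\end{prop}

Call a trigonometric polynomial $Q$ on $\T$ \emph{active} if for every open disc $U\subset\C$ of radius $3$, the set $\{Q\notin U\}$ has measure at least $1/(2K)$. This property is preserved under uniform limits. Proposition \ref{prop:below} follows from Proposition \ref{prop:circular} and the next two lemmas.

\begin{lem}\label{lem:few}
Let $\delta>0$. For remote blocks, every polynomial \eqref{eq:Z} in which fewer than $m$ of the $Q_n$ are active is $\delta$-circular.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the set of active indices. If $n\notin\mathcal A$, then $Q_n$ takes values in a disc $U$ of radius $3$ outside a set of measure less than $1/(2K)$. Some coset of $K^{-1}\Z$ avoids this set, so $0\in U$ by convexity. Therefore $|Q_n(\nu^nt)|<6$ for all $n\notin\mathcal A$, unless $t$ lies in a $1/\nu$-periodic set $E$ with $|E\cap I|\le M/(2K)=o(1)$. Here and below $o(1)$ refers to $L\to\infty$, uniformly in $Z$ and $s$.

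Assume that $\nu\ge L^2$. Given $s\in[0,1]$, choose $y\in\nu^{-1}\Z$ with $0\le y-s/L<1/\nu$. Then $y\le2/L$ and $e(Ly)=e(s)+o(1)$. Fix $t_0\notin E$ and consider the grid $G=t_0+\nu^{-1}\Z$, which is invariant under the shift by $y$. On $G$ each $Q_n(\nu^nt)$ is a constant $c_n$. If $\rho$ is small enough, then on $G\cap[0,2]$,
\begin{equation}\label{eq:ZF}
Z(t)=e(Lt)F(t)+O(1/L),\qquad F(t):=\sum_{n\in\mathcal A}c_ne(n\rho t)+\sum_{n\notin\mathcal A}c_n.
\end{equation}
Apply \eqref{eq:T} to $\mathcal A\cup\{0\}$, noting that there are only finitely many such sets. If $\rho$ is small enough, there is an algebraic polynomial $R$ of degree less than $m$ with
\[
\max_{[0,2]}|F-R|\le L^{-1}(1+2L)^{-m}\max_{[0,2]}|R|.
\]

We may assume that $R\ne0$; let $z_j$ be its zeros. Call a point $t\in G\cap[0,1)$ good if
\[
\min_j|t-z_j|\ge1/L,\qquad\sum_j|t-z_j|^{-1}\le L/\sqrt{\log L}.
\]
The first condition fails for a fraction $O(m/L)$ of the points. The average of $\min\{L,|t-z_j|^{-1}\}$ over $G\cap[0,1)$ is $O(\log L)$. So by Markov's inequality, the fraction of points which are not good is $O(mL^{-1}\log^{3/2}L)=o(1)$.

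At a good point, the factorization of $R$ gives
\[
\max_{[0,2]}|R|\le(1+2L)^m|R(t)|,\qquad\Big|\frac{R(t+y)}{R(t)}-1\Big|\le\exp\Big(\frac2{\sqrt{\log L}}\Big)-1.
\]
Hence $F(t+y)=(1+o(1))F(t)$, and by \eqref{eq:ZF},
\[
|Z(t+y)-e(s)Z(t)|\le o(1)(1+|Z(t)|).
\]
Integrating over $t_0$, we see that this holds on $I$ outside a set of measure $o(1)$.
\end{proof}

\begin{lem}\label{lem:many}
Let $1<p<\tau$ and let $S\subset\R\setminus\{0\}$ be finite. For remote blocks, we have $\Capa(\Phi(1+P+Z))\ge\Phi(1)/25$ whenever $\spec P\subset S$ and at least $m$ of the $Q_n$ in \eqref{eq:Z} are active.
\end{lem}

\begin{proof}
Fix a large $L$ and any $\rho$, $D$, and suppose that the assertion fails along a sequence $\nu\to\infty$. Write $1+P+Z=F_\nu(t,\nu t,\dots,\nu^Mt)$, where
\[
F_\nu(t,\theta)=1+P(t)+\sum_{n=1}^Me((L+n\rho)t)\,Q_n(\theta_n).
\]
These functions lie in a fixed finite-dimensional space of real analytic functions on $\R\times\T^M$. By Weyl's criterion, the curves $(t,\nu t,\dots,\nu^Mt)$, $t\in I$, become equidistributed in $I\times\T^M$.

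If $\{F_\nu\}$ is unbounded, then a normalized subsequence converges to a function which is nonzero a.e. Along it $|1+P+Z|\to\infty$ in measure, which contradicts our assumption by \eqref{eq:cap}. So we may assume that $F_\nu\to F$, and that the components $Q_n$ of $F$ are active for all $n$ in a set $\mathcal A$ with $m$ elements.

For each $n\in\mathcal A$ we claim that there is a step function $0\le v_n\le2K$ on $\T$, $\int v_n=1$, such that
\begin{equation}\label{eq:spread}
\int_{\{Q_n\in U\}}v_n\le\tfrac34\quad\text{for every open disc $U$ of radius }1.
\end{equation}
If all the sets $\{Q_n\in U\}$ have measure at most $\frac12$, take $v_n=1$. Otherwise $|\{Q_n\in U_0\}|>\frac12$ for some such disc $U_0$. Let $E$ be the set where $Q_n$ lies outside the concentric open disc of radius $3$. It is a finite union of arcs and points, and $|E|\ge1/(2K)$. An open disc of radius $1$ misses either $U_0$ or $Q_n(E)$, so $v_n=\frac12(1+\mathbf 1_E/|E|)$ satisfies \eqref{eq:spread}.

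Put $h_n=(v_n-1)/m$ for $n\in\mathcal A$, and $h_n=0$ otherwise. Since $\|v_n\|_s\le(2K)^{1-1/s}$, we have
\[
\|h_n\|_r\le\frac{2(2K)^{p-1}}m,\qquad\sum_n\|h_n\|_p^q\le2^{q+1}\Big(\frac{K^{p-1}}m\Big)^{q-1}.
\]
By \eqref{eq:param} both bounds are small if $L$ was chosen large enough. So by Lemma \ref{lem:product}, the weight $\frac12\prod(1+h_n(\nu^nt))$ is admissible for large $\nu$. Moreover,
\[
\prod_{n\in\mathcal A}(1+h_n(\theta_n))\ge\Big(1-\frac1m\Big)^{m-1}\frac1m\sum_{n\in\mathcal A}v_n(\theta_n)\ge\frac1{3m}\sum_{n\in\mathcal A}v_n(\theta_n).
\]
By \eqref{eq:spread}, $\int\Phi(F)v_n(\theta_n)\,d\theta_n\ge\Phi(1)/4$ for all values of the other variables. Hence
\[
\liminf_{\nu\to\infty}\Capa(\Phi(1+P+Z))\ge\frac12\int_{I\times\T^M}\Phi(F)\prod_n(1+h_n(\theta_n))\ge\frac{\Phi(1)}{24},
\]
a contradiction.
\end{proof}

\subsection{}
Above the exponent $\tau$, a remote block can approximate a prescribed function.

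\begin{prop}\label{prop:above}
Let $p>\tau$, $\eps>0$, $u\in C_c^\infty(\R)$, and let $H$ be an algebraic polynomial. For remote blocks there exist $\gamma\in C_c^\infty(\R)$ and $P$ with $\spec P\subset B$, such that
\[
\|\gamma-u\|_{A^s}+\|\gamma P-uH\|_{A^s}<\eps\qquad\text{for all }s\ge p.
\]
\end{prop}

\begin{proof}
Let $\Omega$ be a bounded interval containing $\supp u$, and let $0<\eta<1$. Fix a smooth function $0\le\beta\le1$, supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. Define
\[
\gamma_0(\theta)=1-\sum_{k\in\Z}\beta(K(\theta-k)),\qquad\Gamma(t)=\prod_{n=1}^M\gamma_0(\nu^nt),\qquad\gamma=u\Gamma.
\]
Then $a:=\ft\gamma_0(0)=1-O(1/K)$ and $\sum_{j\ne0}|\ft\gamma_0(j)|^p\le CK^{1-p}$. Approximate $\gamma_0$ in $A^1(\T)$ by trigonometric polynomials. For these, the frequencies in the product are distinct when $\nu$ is large, and we obtain
\[
\limsup_{\nu\to\infty}\|\Gamma-1\|_{A^p(\T)}^p\le(1-a^M)^p+(a^p+CK^{1-p})^M-a^{pM}.
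\]
By \eqref{eq:param} the right side is less than $\eta^p$ for large $L$.

Since $M/L\to\infty$, the Taylor polynomial of $e(-Lt)$ of degree $\lfloor M/2\rfloor$ approximates it in $C^2(\Omega)$ with an error smaller than any power of $1/L$. Multiplying by $H$, we get for large $L$ a polynomial $R$ of degree less than $M$ with $\|e(Lt)R-H\|_{C^2(\Omega)}<\eta$. By \eqref{eq:T}, for small $\rho$ there is
\[
F(t)=\sum_{n=1}^Mc_ne((L+n\rho)t),\qquad\|F-H\|_{C^2(\Omega)}<\eta.
\]

Apply Runge's theorem to $z^{-1}\log z$ in the plane slit along $[0,\infty)$. It yields a polynomial $G(\theta)$ with positive integer frequencies, which approximates the function $K\theta$ in $C^1[\frac1K,1-\frac1K]$ as closely as we wish. Then $Q(\theta)=G(\theta+\frac1K)-G(\theta)$ has no frequency divisible by $K$, and is close to $1$ in $C^1[\frac1K,1-\frac2K]$. This interval contains the support of $\gamma_0$ modulo $1$. So we can arrange that
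\[
\|\gamma_0(Q-1)\|_{A^1(\T)}\,\|\gamma_0\|_{A^1(\T)}^{M-1}\sum|c_n|<\eta.
\]
Now let $D\ge\deg Q$, let $\nu$ be so large that $\|\Gamma-1\|_{A^p(\T)}<\eta$, and put
\[
P(t)=\sum_{n=1}^Mc_ne((L+n\rho)t)\,Q(\nu^nt).
\]
We have $\gamma-u=u(\Gamma-1)$ and
\[
\gamma P-uH=u\Gamma(P-F)+u(F-H)\Gamma+uH(\Gamma-1).
\]
The choice of $Q$ gives $\|u\Gamma(P-F)\|_{A^s}\le\eta\|u\|_{A^s}$. By \eqref{eq:mult}, each of the other terms has $A^s$ norm at most $C(u,H)\eta$ for all $s\ge p$. It remains to take $\eta$ small.
\end{proof}

\section{Completeness in a prescribed range}

We now prove Theorem \ref{thm:range}. The case $J=(1,\infty)$ is contained in \cite{Lev25} and \cite{BOU06}, and also follows from Theorem \ref{thm:decay} and \cite{BOU06}. So we assume that $p_0:=\inf J>1$.

\subsection{}
The space $X=\bigcap_{p\in J}A^p$, with the topology given by all these norms, is a separable Fr\'echet space. The space $C_c^\infty(\R)$ is dense in $X$, and $X$ is dense in each $A^p$, $p\in J$. Part (i) will follow if the sequence $\{\lam_n\}$ has the following property:
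\begin{itemize}
\item[$(*)$] for every $N$, the pairs $(\gamma,\gamma P)$ with $\gamma\in X$ and $\spec P\subset\{\lam_n:n>N\}$ are dense in $X\times X$.
\end{itemize}
Indeed, given $N$ and a nonempty open set $U\subset X$, consider those $\gamma\in X$ for which $\gamma P\in U$ for some such $P$. They form an open set, which is dense by $(*)$. By Baire's theorem some $\gamma$ lies in all these sets, as $U$ runs through a countable base and $N=1,2,\dots$. Then $f=\ft\gamma$ satisfies (i).

\subsection{}
If $J=(2,\infty)$ we take $\lam_n=n$. Then (ii) holds, since $\Z$ is not $2$-generating \cite[Section 11.1]{OU16}. To check $(*)$ we argue in the manner of \cite{FOSZ14}. Given $u,\psi\in C_c^\infty(\R)$, put
\[
P(t)=k^{-1/2}\sum_{j=1}^ke(2^{k+j}t),\qquad\gamma=u+\psi\overline P.
\]
We have $\|P\|_{A^s(\T)}=k^{1/s-1/2}$ and $\||P|^2-1\|_{A^s(\T)}\le k^{2/s-1}$. So by \eqref{eq:mult}, $(\gamma,\gamma P)\to(u,\psi)$ in $X\times X$ as $k\to\infty$.

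\subsection{}
In the remaining cases we choose numbers $1<s_k<\tau_k<p_k\le2$ as follows. If $p_0\in J$, then $s_k\uparrow p_0$ and $p_k=p_0$. If $p_0\notin J$, then $s_k=p_0$ and $p_k\downarrow p_0$. Thus every $p\notin J$ is at most some $s_k$, and every $p\in J$ is at least $p_k$ for all large $k$.

The pairs $(u,uH)$, with $u\in C_c^\infty(\R)$ and $H$ an algebraic polynomial, are dense in $X\times X$. Indeed, given $u,\psi\in C_c^\infty(\R)$, add to $u$ a small complex multiple of a bump function equal to $1$ on $\supp\psi$, so that $u$ has no zeros there. Then approximate $\psi/u$ by polynomials in the $C^2$ norm. We fix a dense sequence $(u_k,u_kH_k)$ of such pairs.

We construct blocks $B_k$, with $\tau=\tau_k$, by induction. Let $S_0=\varnothing$, $S_k=B_1\cup\dots\cup B_k$, and
\[
\beta_k=\min\{b_{s_k}(S_{k-1}),\Phi_{s_k}(1)/25\}>0.
\]
We choose $B_k$ so that:
\begin{enumerate}
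\item $L>1+\max S_{k-1}$ (if $k>1$), and $M\rho<1/(2k)$;
\item $b_{s_j}(S_k)>\beta_j/2$ for $j=1,\dots,k$;
\item there are $\gamma_k\in C_c^\infty(\R)$ and $P_k$ with $\spec P_k\subset B_k$, such that
\[
\|\gamma_k-u_k\|_{A^s}+\|\gamma_kP_k-u_kH_k\|_{A^s}<1/k,\qquad s\ge p_k.
\]
\end{enumerate}
All three conditions hold for remote blocks. For (2) this follows from Proposition \ref{prop:below} and the induction hypothesis, since $s_j<\tau_k$. For (3) it is Proposition \ref{prop:above}.

By (1), and since $D<\nu$ in each block, the points of $S=\bigcup B_k$ have distinct integer parts. Let $\lam_n$ be the point of $S$ with integer part $n$ if there is one, and $\lam_n=n$ otherwise. Then $n\le\lam_n<n+\frac12$ and $\lam_n=n+o(1)$.

By (3), every tail of the sequence $(\gamma_k,\gamma_kP_k)$ is dense in $X\times X$. This gives $(*)$, and hence (i). By (2) we have $b_{s_j}(S)\ge\beta_j/2>0$ for every $j$. So by Proposition \ref{prop:obstruction} the set $\Z\cup S$, which contains $\{\lam_n\}$, is not $s_j$-generating for any $j$. This gives (ii), and Theorem \ref{thm:range} is proved. \qed

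\section{Optimal decay and sparseness}

In this section we prove Theorem \ref{thm:decay}. The implication (b)$\Rightarrow$(c) is clear.

\subsection{}
A family of disjoint intervals $I_j$ is \emph{long} if $\sum|I_j|^2/(1+\dist(0,I_j)^2)=\infty$. Let $D(\Lam)$ be the supremum of those $d\ge0$ for which some long family satisfies $\#(\Lam\cap I_j)\ge d|I_j|$ for all $j$. The Beurling--Malliavin theorem \cite{BM67} states that $\{e(\lam t)\}$, $\lam\in\Lam$, is complete in $L^2$ on intervals shorter than $D(\Lam)$, and incomplete on intervals longer than $D(\Lam)$. For uniformly discrete sets, $D(\Lam)<\infty$.

We also use two classical facts from \cite[Chapter IV]{Koo88}.

First, if $\omega$ is nondecreasing and $\int_1^\infty\omega(x)x^{-2}dx<\infty$, then there is a nonzero function $b$ with arbitrarily small support and $\ft b(x)=O(e^{-\omega(|x|)})$. Apply this to $\omega(2x)+\sqrt x$ and take the autocorrelation of $|b|^2$. We obtain smooth functions $\beta\ge0$, $\beta\ne0$, supported arbitrarily close to $0$, with $0\le\ft\beta(x)\le Ce^{-\omega(|x|)}$.

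Second, suppose that $|u^{(n)}|\le C^{n+1}M_n$ on $\R$ for all $n$, and that $T(y)=\sup_ny^n/M_n$ satisfies $\int^\infty y^{-2}\log T(y)\,dy=\infty$. Then by the Denjoy--Carleman theorem, $u$ has no zero of infinite order unless $u=0$.

\subsection{}
We prove that (a) implies (b). Let $A_{-1}=0$, and for $j\ge0$ let
\[
A_j=\min\{2^j,\#\{n:a_n\le2^j\}\},\qquad\ell_j=A_j-A_{j-1}.
\]
Then $\sum4^{-j}A_j^2=\infty$. This is clear if $A_j=2^j$ infinitely often, and otherwise it follows by grouping the terms of $\sum n/a_n^2$ dyadically. Since $2^{-j}A_j=\sum_{i\le j}2^{i-j}\,2^{-i}\ell_i$, Young's inequality shows that also $\sum4^{-j}\ell_j^2=\infty$.

Hence the disjoint intervals $I_j=[2^j,2^j+\ell_j)$ form a long family. Let $k_1<k_2<\cdots$ be the integers in their union. If $k_n\in I_j$ then $n\le A_j$, and so $a_n\le2^j\le k_n$.

Following Landau \cite{Lan64}, split $\{I_j\}$ into infinitely many long subfamilies, indexed by $l=3,4,\dots$. Put $\theta_n=1/l$ if $k_n$ lies in an interval of the $l$'th subfamily. Let $E=\Z+\frac12$.

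\begin{lem}\label{lem:unique}
Let $0<\eps\le1$, and let $\alpha$ be a distribution with compact support disjoint from $E$. If $\alpha$ annihilates $e((k_n+\eps\theta_n)t)$ for all large $n$, then $\alpha=0$.
\end{lem}

\begin{proof}
Fix $l$. The $1$-periodization of $\alpha\cdot e(\eps t/l)$ is supported, modulo $1$, in an interval of length less than $1$. It annihilates $e(kt)$ for all the integers $k$ in a long family of intervals. After mollification, the Beurling--Malliavin theorem shows that it is zero. Thus the entire function $z\mapsto\alpha(e(zt))$ vanishes at $\eps/l$ for every $l$, and so $\alpha=0$.
\end{proof}

Let $\{\psi_i\}$ be a sequence in $C_c^\infty(\R\setminus E)$, dense in this space with respect to the metric $d$ of the Schwartz space. As in \cite[Section 4]{LT25}, we consider the functions
\[
\sigma(t)=\sum_{|k|\le R}\Big(1-\frac{|k|}{R+1}\Big)\Big(1-\frac{|t-k|}{c}\Big)_+,\qquad0<c<\tfrac12,\quad R=1,2,\dots,
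\]
for which $\sigma$ and $\ft\sigma$ are nonnegative. A suitable convolution $\sigma*\beta$ gives $\varphi_i\in C_c^\infty(\R\setminus E)$ such that $\varphi_i\ge0$, $\varphi_i>0$ on $\supp\psi_i$, and $0\le\ft\varphi_i(x)\le e^{-\omega(|x|)}$.

We now define $u_i=u_{i-1}+\delta_i\varphi_i$, integers $N_i$ and polynomials $P_i$ by induction, starting from $u_0=0$, $N_0=0$. Choose $0<\delta_i\le2^{-i}$ so small that
\[
d(u_i,u_{i-1})<2^{-i},\qquad d(u_iP_j,u_{i-1}P_j)<2^{-i}\quad(j<i).
\]
Suppose that a temperate distribution $\alpha$ annihilates $u_i(t)e((k_n+\theta_n/i)t)$ for all $n>N_{i-1}$. Then $\alpha u_i=0$ by Lemma \ref{lem:unique}, and so $\alpha(\psi_i)=0$. By the Hahn--Banach theorem there are $N_i>N_{i-1}$ and a polynomial $P_i$ with frequencies among
\[
\lam_n:=k_n+\theta_n/i,\qquad N_{i-1}<n\le N_i,
\]
such that $d(u_iP_i,\psi_i)<2^{-i}$. This completes the inductive step.

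The functions $u_i$ converge in the Schwartz space to a limit $u$, and $d(uP_i,\psi_i)\le2^{1-i}$. By \eqref{eq:dense}, every tail of the sequence $\{uP_i\}$ is dense in $A^p$ for each $p>1$. So $f=\ft u$ and $\{\lam_n\}$ satisfy (b).

\subsection{}
Finally we prove that (c) implies (a). Let $\Lam=\{\lam_n\}$ and $f=\ft u$ be as in (c). Completeness implies that $u\ne0$, and that there is no nonzero $\mu\in uC_c^\infty(\R)$ with
\begin{equation}\label{eq:annih}
\int\mu(t)e(\lam_nt)\,dt=0\quad\text{for all }n.
\end{equation}

Suppose that $\sum n/a_n^2<\infty$, so that $\sum n/\lam_n^2<\infty$. If disjoint intervals $I_j\subset(0,\infty)$ satisfy $\#(\Lam\cap I_j)\ge d|I_j|$ with $d>0$, then
\[
\sum_j\frac{d^2|I_j|^2}{2(\sup I_j)^2}\le\sum_n\frac n{\lam_n^2}<\infty,
\]
and it follows that the family is not long. Hence $D(\Lam)=0$. By the Beurling--Malliavin theorem and mollification, \eqref{eq:annih} has a nonzero smooth solution supported in an interval where $u$ has no zeros. This is a contradiction.

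Suppose next that $\int_1^\infty\omega(x)x^{-2}dx=\infty$. Then the slope of the convex function $\omega(e^s)$ tends to infinity, and $|u^{(n)}|\le C^{n+1}M_n$ with $M_n=\sup_{x\ge1}x^{n+2}e^{-\omega(x)}$. For large $y$, let $k$ be the right slope at $s=\log y$, and put $n=\lfloor k\rfloor-2$. Convexity gives $M_n\le y^ke^{-\omega(y)}$, so that $T(y)\ge y^{-3}e^{\omega(y)}$. Thus all the zeros of $u$ have finite order, and in particular they are isolated.

As $D(\Lam)<\infty$, \eqref{eq:annih} has a nonzero solution $\mu_0\in C_c^\infty(\R)$. The derivatives of $\mu_0$ are linearly independent solutions. Some nonzero linear combination $\mu$ of them vanishes, to at least the same order, at each of the finitely many zeros of $u$ in $\supp\mu_0$. Then $\mu\in uC_c^\infty(\R)$, again a contradiction. Theorem \ref{thm:decay} is proved. \qed

\begin{thebibliography}{FOSZ14}

\bibitem[AAG08]{AAG08} E. Abakumov, A. Atzmon, S. Grivaux, Cyclicity of bicyclic operators and completeness of translates. Math. Ann. 341 (2008).

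\bibitem[AO96]{AO96} A. Atzmon, A. Olevskii, Completeness of integer translates in function spaces on $\R$. J. Approx. Theory 87 (1996).

\bibitem[Bal89]{Bal89} J. M. Ball, A version of the fundamental theorem for Young measures. Lecture Notes in Phys. 344, Springer, 1989.

\bibitem[BM67]{BM67} A. Beurling, P. Malliavin, On the closure of characters and the zeros of entire functions. Acta Math. 118 (1967).

\bibitem[BOU06]{BOU06} J. Bruna, A. Olevskii, A. Ulanovskii, Completeness in $L^1(\R)$ of discrete translates. Rev. Mat. Iberoam. 22 (2006).

\bibitem[Bur84]{Bur84} D. L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms. Ann. Probab. 12 (1984).

\bibitem[FLT26]{FLT26} D. Freeman, L. Liehr, M. A. Taylor, Structured coordinate systems in $L^p(\R)$. arXiv:2610.18709.

\bibitem[FOSZ14]{FOSZ14} D. Freeman, E. Odell, Th. Schlumprecht, A. Zs\'ak, Unconditional structures of translates for $L_p(\R^d)$. Israel J. Math. 203 (2014).

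\bibitem[G\'er98]{Ger98} P. G\'erard, Description du d\'efaut de compacit\'e de l'injection de Sobolev. ESAIM Control Optim. Calc. Var. 3 (1998).

\bibitem[Koo88]{Koo88} P. Koosis, The logarithmic integral I. Cambridge University Press, 1988.

\bibitem[KO01]{KO01} G. Kozma, A. Olevskii, Menshov representation spectra. J. Anal. Math. 84 (2001).

\bibitem[Lan64]{Lan64} H. J. Landau, A sparse regular sequence of exponentials closed on large sets. Bull. Amer. Math. Soc. 70 (1964).

\bibitem[Lev25]{Lev25} N. Lev, Completeness of uniformly discrete translates in $L^p(\R)$. arXiv:2401.15588.

\bibitem[LT25]{LT25} N. Lev, A. Tselishchev, Completeness of sparse, almost integer and finite local complexity sequences of translates in $L^p(\R)$. arXiv:2502.10041.

\bibitem[LT26]{LT26} N. Lev, A. Tselishchev, Schauder frames of discrete translates in $L^p(\R)$. arXiv:2402.09915.

\bibitem[Ole97]{Ole97} A. Olevskii, Completeness in $L^2(\R)$ of almost integer translates. C. R. Acad. Sci. Paris S\'er. I Math. 324 (1997).

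\bibitem[OU04]{OU04} A. Olevskii, A. Ulanovskii, Almost integer translates. Do nice generators exist? J. Fourier Anal. Appl. 10 (2004).

\bibitem[OU16]{OU16} A. Olevskii, A. Ulanovskii, Functions with disconnected spectrum: sampling, interpolation, translates. Amer. Math. Soc., 2016.

\bibitem[OU18]{OU18} A. Olevskii, A. Ulanovskii, Discrete translates in $L^p(\R)$. Bull. Lond. Math. Soc. 50 (2018).

\end{thebibliography}

\end{document}
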